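# A combinatorial proof that the matroid Grassmannian is an $E_\infty$ space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giansiracusa showed that the direct sum of oriented matroids extends to an $E_\infty$ structure on the matroid Grassmannian. His proof passes through a polyhedral space of oriented valuated matroids. We give a short proof that needs no auxiliary model. An operad of posets acts on the poset of oriented matroids itself, by forming a direct sum and replacing each element with finitely many parallel copies. The operad is contractible because of a single zigzag $f\le f\cup g\ge g$.

## 1. Introduction

Let $\mathrm{MacP}(d,E)$ be the poset of rank $d$ oriented matroids on $E$, ordered by weak maps. Its geometric realization $|\mathrm{MacP}(d,E)|$ is MacPherson's *matroid Grassmannian* [Mac]. Put
$$\mathrm{OM}(E)=\coprod_{d\ge 0}\mathrm{MacP}(d,E),$$
and write $\mathbf 0$ for the unique element of rank zero. An injection $\alpha$ of ground sets induces a map $\alpha_*$ that relabels elements and adds loops.

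**Theorem.** *Let $\alpha:\mathbb N\sqcup\mathbb N\to\mathbb N$ be an injection whose image has infinite complement. There is an operad $O$ in posets, acting on the poset $\mathrm{OM}(\mathbb N)$, with the following properties.*

1. *Its realization $|O|$ is an $E_\infty$ operad.*
2. *The nullary operation is $\mathbf 0$, and one of the binary operations is the direct sum with $\mathbf 0$ as strict unit:*
$$M*N=\alpha_*(M\oplus N)\quad (M,N\neq\mathbf 0),\qquad M*\mathbf 0=\mathbf 0*M=M.$$

*Consequently $\coprod_{d\ge0}|\mathrm{MacP}(d,\mathbb N)|$ carries an action of an $E_\infty$ operad extending the direct sum, and its group completion is an infinite loop space.*

The proof occupies Sections 2 and 3. Section 4 shows in addition that neither the choice of $\alpha$ nor the convention at $\mathbf 0$ affects the product up to homotopy.

### Previous work

The last sentence of the theorem is the main result, Theorem A, of Giansiracusa [G]. His is the only earlier proof I know. It has four steps.

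1. Give the space of oriented valuated matroids a CW structure, by lifting the polyhedral fan structure of the Dressian.
2. Show that this space is homotopy equivalent to the matroid Grassmannian, using the nerve theorem and two applications of Quillen's Theorem A. Anderson and Davis [AD] had proved a weak equivalence for a coarser topology.
3. Construct real-weighted "sliding" homotopies, and check the tropical Plücker relations for them case by case.
4. Assemble these homotopies into an action of an operad built from simplicial complexes of injections.

### What is new

Sliding an element to a new label passes through an oriented matroid in which the two labels are parallel. That oriented matroid is comparable to both ends in the weak order. So the required homotopies already exist in the poset, and the real weights are unnecessary.

This removes steps 1 and 2, which are Theorems B and C of [G]; we neither use nor reprove them. Step 3 becomes a substitution in the chirotope axiom. Step 4 becomes composition of set-valued maps.

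The conclusion is also more precise. The action is induced by order-preserving maps and lives on the matroid Grassmannian itself, whereas the action in [G] is constructed on a homotopy equivalent space. Our operad also includes arity zero, which is not treated in [G].

Several ideas come from [G]: using injections with small image, taking a single unary operation, passing through parallel copies, and coning off a finite subcomplex with unused labels. The operad is a combinatorial relative of the linear isometries operad of Boardman and Vogt [BV]. The zigzag is Quillen's conical contraction [Q, §1.5].

### Conventions and tools

Spaces are compactly generated. Besides Whitehead's theorem, we use three elementary facts about realizations of posets (see [Q, §1]).

* Realization preserves finite products.
* Monotone maps $\varphi\le\psi$ are homotopic, relative to any subposet on which they agree.
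* A compact subset of $|P|$ lies in $|K|$ for some finite subposet $K\subseteq P$.

As in [G], operads are indexed by finite sets. An operad has objects $O(A)$, functorial in bijections, and a unit in arity one. For each map $\gamma:B\to A$, with fibres $B_a=\gamma^{-1}(a)$, it has a composition
$$O(A)\times\prod_{a\in A}O(B_a)\to O(B),\qquad (f,(g^a))\mapsto f\langle g^a\rangle .$$
These compositions are associative, unital and equivariant. An operad of spaces is $E_\infty$ if $O(\emptyset)$ is a point and each $O(A)$ is contractible with free $\Sigma_A$-action [M1].

For the final clause of the theorem we use, as [G] does, May's recognition principle [M2, Theorem 2.3]: *if an $E_\infty$ operad acts on a well-pointed space $X$, then there is a group completion $X\to Y$ with $Y$ an infinite loop space.*

## 2. Oriented matroids and cloning

We recall the standard definitions [BLSWZ, §§3.5, 7.6, 7.7]. A *chirotope* of rank $d$ on a set $E$ is a nonzero, finitely supported, alternating function $\chi:E^d\to\{0,\pm1\}$ satisfying the following axiom when $d\ge1$. For all $x_0,\dots,x_d,y_2,\dots,y_d\in E$, not necessarily distinct, the list
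$$(-1)^i\,\chi(x_0,\dots,\widehat{x_i},\dots,x_d)\,\chi(x_i,y_2,\dots,y_d),\qquad 0\le i\le d, \tag{1}$$
either is identically zero or contains both signs.

An *oriented matroid* is a pair $\{\chi,-\chi\}$. We write $M\le M'$ if $M$ and $M'$ have the same rank and have chirotopes with $\chi(\mathbf x)\in\{0,\chi'(\mathbf x)\}$ for all $\mathbf x$. The opposite order, used in [G], has the same realization. Finite support makes $\mathrm{MacP}(d,\mathbb N)$ the usual direct limit over finite ground sets.

Let $M_1,\dots,M_n$ have chirotopes $\chi_i$ of rank $d_i$ on $E_i$. Their *direct sum* is an oriented matroid of rank $\sum d_i$ on $\coprod E_i$. Its chirotope is the alternating function that takes the value $\prod\chi_i(\mathbf x_i)$ at $(\mathbf x_1,\dots,\mathbf x_n)\in\prod E_i^{d_i}$ and vanishes unless exactly $d_i$ arguments lie in each $E_i$.

Reordering the summands changes this function only by a global sign. So $\bigoplus_{a\in A}M_a$ is defined for an unordered finite set $A$. It is associative, and monotone in each summand. The empty sum is $\mathbf 0$.

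**Definition.** A *cloning* $f:E\rightsquigarrow F$ is a family of pairwise disjoint, nonempty, finite subsets $f(e)\subseteq F$, indexed by $e\in E$. Its *image* is $\bigcup_e f(e)$. For $y\in f(e)$ we call $\bar y=e$ the *original* of $y$. Clonings are ordered and composed by
$$f\le f'\iff f(e)\subseteq f'(e)\text{ for all }e,\qquad\qquad (g\circ f)(e)=\bigcup_{y\in f(e)}g(y).$$

We regard injections as clonings whose sets are singletons. Composition is associative, is monotone in both variables, and commutes with disjoint unions of clonings.

If $f,g:E\rightsquigarrow F$ have disjoint images, then $e\mapsto f(e)\cup g(e)$ is a cloning $f\cup g$, and
$$f\ \le\ f\cup g\ \ge\ g. \tag{2}$$

Given a cloning $f:E\rightsquigarrow F$ and a chirotope $\chi$ on $E$, define
$$f_*\chi(y_1,\dots,y_d)=\begin{cases}\chi(\bar y_1,\dots,\bar y_d)&\text{if every }y_i\text{ lies in the image of }f,\\ 0&\text{otherwise.}\end{cases}$$
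Thus each $e$ is replaced by the parallel copies $f(e)$, and the remaining elements of $F$ are loops.

**Lemma 1.** *This formula defines a rank-preserving map $f_*:\mathrm{OM}(E)\to\mathrm{OM}(F)$, and $f_*M$ is monotone in both $f$ and $M$. Moreover,*
$$(g\circ f)_*=g_*f_*,\qquad\qquad \Big(\coprod_a f_a\Big)_*\bigoplus_a M_a=\bigoplus_a (f_a)_*M_a. \tag{3}$$

*Proof.* The function $f_*\chi$ is alternating because $\chi$ is. It is nonzero and finitely supported because the sets $f(e)$ are nonempty and finite.

Each term of (1) involves all of $x_0,\dots,x_d,y_2,\dots,y_d$. If one of these lies outside the image of $f$, the list for $f_*\chi$ is therefore zero. Otherwise it is the list for $\chi$ at $\bar x_0,\dots,\bar x_d,\bar y_2,\dots,\bar y_d$. So $f_*\chi$ is a chirotope. Since $f_*(-\chi)=-f_*\chi$, the map is defined on oriented matroids.

Suppose that $f\le f'$ and that $\chi'$ agrees with $\chi$ wherever $\chi\ne0$. If $f_*\chi(\mathbf y)\neq0$, then each $y_i$ has the same original under $f'$ as under $f$. Hence $f'_*\chi'(\mathbf y)=\chi'(\bar{\mathbf y})=\chi(\bar{\mathbf y})=f_*\chi(\mathbf y)$. This proves monotonicity.

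The first identity in (3) holds because the original under $g\circ f$ is the $f$-original of the $g$-original, and one exists exactly when the other does. For the second, let $f_a:E_a\rightsquigarrow F_a$. Both chirotopes are alternating, both vanish unless exactly $d_a$ arguments lie in each $F_a$, and both equal $\prod_a (f_a)_*\chi_a(\mathbf y_a)$ on $\prod_aF_a^{d_a}$. ∎

## 3. Proof of the theorem

Identify $\mathbb N$ with $\mathbb Q$ by a bijection that carries the image of $\alpha$ onto $\mathbb Q\cap(0,1)$. This is possible because both subsets are infinite with infinite complement. Write $\mathrm{OM}=\mathrm{OM}(\mathbb Q)$. The only purpose of $\mathbb Q$ is to let us speak of bounded sets of labels.

### Step 1. The operations

For a finite set $A$ with at least two elements, let
$$P(A)=\{\text{clonings }A\times\mathbb Q\rightsquigarrow\mathbb Q\text{ with bounded image}\},$$
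ordered as above. If $A$ has at most one element, let $P(A)$ consist only of the projection $A\times\mathbb Q\to\mathbb Q$, which is then an injection. Bijections of finite sets act by reindexing.

For a *surjection* $\gamma:B\to A$ and elements $f\in P(A)$ and $g^a\in P(B_a)$, define
$$f\langle g^a\rangle=f\circ\coprod_{a\in A}g^a\ :\ B\times\mathbb Q\rightsquigarrow A\times\mathbb Q\rightsquigarrow\mathbb Q .$$
This lies in $P(B)$. Indeed, if $A$ has at least two elements, then so does $B$, and the image lies in the bounded image of $f$. If $A=\{a\}$, the composite is $g^a$. If $A$ is empty, so is $B$.

These compositions are monotone, associative, unital and equivariant, because composition and disjoint union of clonings are.

Let $f\in P(A)$ act on $\mathrm{OM}$ by
$$f\cdot(M_a)_{a\in A}=f_*\bigoplus_{a\in A}M_a .$$
This is monotone by Lemma 1. It is equivariant, it adds ranks, and the unary operation acts as the identity. By (3) and associativity of the direct sum,
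$$f\cdot\big(g^a\cdot(M_b)_{b\in B_a}\big)_{a\in A}
=f_*\Big(\coprod_a g^a\Big)_*\bigoplus_{b\in B}M_b
=f\langle g^a\rangle\cdot(M_b)_{b\in B}. \tag{4}$$
So $P$ satisfies the axioms of an operad acting on $\mathrm{OM}$, with composition restricted to surjections.

### Step 2. Contractibility and freeness

**Lemma 2.** *The space $|P(A)|$ is contractible, and $\Sigma_A$ acts freely on it.*

*Proof.* We may assume that $A$ has at least two elements. Let $K\subseteq P(A)$ be finite. Choose $r$ such that all members of $K$ have image in $[-r,r]$, and choose an injection $g:A\times\mathbb Q\to\mathbb Q\cap(r,r+1)$. Then $g\in P(A)$, so $P(A)$ is nonempty.

The map $K\to P(A)$ given by $f\mapsto f\cup g$ is monotone. By (2), the inclusion $|K|\to|P(A)|$ is homotopic to the constant map at $g$. Every map from a sphere to $|P(A)|$ lands in some such $|K|$ and is therefore null-homotopic. By Whitehead's theorem, $|P(A)|$ is contractible.

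Suppose that $\sigma\in\Sigma_A$ fixes a point of $|P(A)|$. It then preserves the finite chain that supports this point. Since it preserves order, it fixes each member $f$ of the chain. So $f(\sigma a,0)=f(a,0)$ for all $a\in A$. The sets of a cloning are nonempty and pairwise disjoint, so $\sigma a=a$. ∎

### Step 3. The unit

To allow composition along all maps, we let an operation record what to do for each possible set of nonzero inputs. This device is purely formal; compare the right adjoint to forgetting arity zero noted in [F]. Put
$$O(A)=\prod_{S\subseteq A}P(S).$$
This is a point if $A$ has at most one element. For any map $\gamma:B\to A$, define composition componentwise, using the surjections $T\to\gamma(T)$:
$$\big(f\langle g^a\rangle\big)_T=f_{\gamma(T)}\big\langle g^a_{T\cap B_a}\big\rangle_{a\in\gamma(T)}\qquad(T\subseteq B).$$

This is monotone, unital and equivariant because composition in $P$ is. Now take maps $C\xrightarrow{\delta}B\xrightarrow{\gamma}A$ and a subset $U\subseteq C$. Since $\delta(U\cap\delta^{-1}B_a)=\delta(U)\cap B_a$, the $U$-component of the associativity law for $O$ is the associativity law for $P$ along $U\to\delta(U)\to\gamma\delta(U)$. So $O$ is an operad in posets.

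Let $f\in O(A)$ act by
$$f\cdot(M_a)_{a\in A}=f_S\cdot(M_a)_{a\in S},\qquad\text{where } S=\{a\in A: M_a\ne\mathbf 0\}. \tag{5}$$
Comparable tuples have the same ranks and hence the same $S$, so (5) is monotone. It is equivariant, and the unit acts as the identity.

To check compatibility with composition, take $(M_b)_{b\in B}$ and let $T=\{b:M_b\neq\mathbf 0\}$. Because ranks add, $g^a\cdot(M_b)_{b\in B_a}$ is nonzero exactly when $a\in\gamma(T)$. The required identity is therefore (4) for the surjection $T\to\gamma(T)$. So $O$ acts on $\mathrm{OM}$.

### Step 4. Conclusion

Realization preserves finite products, so $|O|$ is an operad acting on
$$|\mathrm{OM}|=\coprod_{d\ge0}|\mathrm{MacP}(d,\mathbb N)|.$$
By Lemma 2, the space $|O(A)|=\prod_{S\subseteq A}|P(S)|$ is contractible. Its $\Sigma_A$-action is free because it projects equivariantly to $|P(A)|$. Since $|O(\emptyset)|$ is a point, $|O|$ is an $E_\infty$ operad.

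The nullary operation is the empty sum $\mathbf 0$. The injection $\alpha$ has bounded image, so it is an element of $P(\{1,2\})\cong O(\{1,2\})$. By (5) it acts as the product $*$ in the theorem.

Finally, the base point $\mathbf 0$ is isolated, so $|\mathrm{OM}|$ is well-pointed. The recognition principle shows that its group completion is an infinite loop space. ∎

## 4. Independence of the labelling

In [G] the product is written $\mu_\beta(M,N)=\beta_*(M\oplus N)$ for an injection $\beta:\mathbb N\sqcup\mathbb N\to\mathbb N$. This formula relabels $M$ even when $N=\mathbf 0$. In the action of Step 1, $\alpha$ acts exactly as $\mu_\alpha$. We check here that the strictly unital product $*$ is homotopic to every $\mu_\beta$. Nothing above depends on this section.

**Proposition 3.** *Any two injections $u,v:E\to\mathbb N$ induce homotopic maps $|\mathrm{OM}(E)|\to|\mathrm{OM}(\mathbb N)|$. Consequently $*$ is homotopic to $\mu_\beta$ for every injection $\beta$.*

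*Proof.* Let $s(n)=2n$ and $t(n)=2n+1$. By (2) and Lemma 1, injections with disjoint images induce homotopic maps. Hence $s_*u_*\simeq t_*u_*\simeq s_*v_*$. It remains to show that $s_*$ is a homotopy equivalence. Equivalently, we must show this for the inclusion $|\mathrm{OM}(V)|\subseteq|\mathrm{OM}(\mathbb N)|$, where $V=2\mathbb N$.

For $n\ge0$, any map $(D^n,\partial D^n)\to(|\mathrm{OM}(\mathbb N)|,|\mathrm{OM}(V)|)$ lands in $(|\mathrm{OM}(F)|,|\mathrm{OM}(F\cap V)|)$ for some finite $F\subset\mathbb N$. Let $\iota:F\to\mathbb N$ be the inclusion, and choose an injection $w:F\to V$ that fixes $F\cap V$ pointwise.

The sets $\{e,w(e)\}$ for $e\in F$ are pairwise disjoint. Indeed, if $w(e)=e'\in F$, then $e'\in F\cap V$, so $w(e')=e'$ and $e=e'$. These sets therefore form a cloning $h$ with $\iota\le h\ge w$. All three clonings agree on $F\cap V$, so the resulting homotopy moves the disc into $|\mathrm{OM}(V)|$ relative to its boundary. By Whitehead's theorem the inclusion is a homotopy equivalence. This proves the first claim.

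Taking $E=\mathbb N\sqcup\mathbb N$ gives $\mu_\beta\simeq\mu_\alpha$. The products $\mu_\alpha$ and $*$ differ only on the components where one argument is $\mathbf 0$. There $\mu_\alpha$ is induced by an injection $\mathbb N\to\mathbb N$ and $*$ is induced by the identity, so the first claim applies again. ∎

## References

[AD] L. Anderson and J. F. Davis, *Hyperfield Grassmannians*, Adv. Math. 341 (2019), 336–366.

[BLSWZ] A. Björner, M. Las Vergnas, B. Sturmfels, N. White and G. M. Ziegler, *Oriented Matroids*, 2nd ed., Cambridge University Press, 1999.

[BV] J. M. Boardman and R. M. Vogt, *Homotopy-everything $H$-spaces*, Bull. Amer. Math. Soc. 74 (1968), 1117–1122.

[F] B. Fresse, *The universal Hopf operads of the bar construction*, arXiv:math/0701245 (2007).

[G] J. Giansiracusa, *An $E_\infty$ structure on the matroid grassmannian*, arXiv:2302.05509 (2023).

[Mac] R. MacPherson, *Combinatorial differential manifolds*, in Topological Methods in Modern Mathematics, Publish or Perish, 1993, 203–221.

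[M1] J. P. May, *The Geometry of Iterated Loop Spaces*, Lecture Notes in Math. 271, Springer, 1972.

[M2] J. P. May, *$E_\infty$ spaces, group completions, and permutative categories*, in New Developments in Topology, London Math. Soc. Lecture Note Ser. 11, Cambridge University Press, 1974, 61–93.

[Q] D. Quillen, *Homotopy properties of the poset of nontrivial $p$-subgroups of a group*, Adv. Math. 28 (1978), 101–128.
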